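\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[CLP-compactness of powers]{A simple Tychonoff space whose CLP-compact powers are exactly the finite ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Medini's theorem that there is a Hausdorff space whose finite powers are all CLP-compact and whose infinite powers are not. The space is defined in one step from a coloring of the free ultrafilters on $\omega$, without transfinite recursion. It is a subspace of a cube, hence Tychonoff.
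\end{abstract}

\maketitle

Our terminology follows \cite{engelking}. We write $\omega^\ast$ for the set of free ultrafilters on $\omega$. Apart from elementary topology, the only result that we quote is Posp\'{\i}\v{s}il's theorem that $|\omega^\ast|=2^\cccc$ (see Section 3.6 in \cite{engelking}).

\begin{definition}
A space is \emph{CLP-compact} if each of its covers by clopen (that is, closed and open) sets admits a finite subcover.
\end{definition}

Stepr\={a}ns and \v{S}ostak asked whether a product must be CLP-compact when all its finite subproducts are (Question 6.3 in \cite{steprans}). Medini \cite{medini} showed that the answer is negative, even for powers of one Hausdorff space. He builds a sequence of spaces by a recursion of length $\cccc$, treats their finite products by an inductive analysis of clopen rectangles, and then merges the spaces into one by a method of Frol\'{\i}k \cite{frolik}. We will obtain the single space directly (Theorem \ref{main}), and the other forms of his result will follow at once (Corollary \ref{large}).

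Two changes account for the simplification. First, our space is the union of a countable set and a connected set. CLP-compactness of its finite powers then reduces to finding cluster points of sequences, and rectangles play no role. Second, the recursion is replaced by the fact that there are infinitely many types of ultrafilters.

Several ingredients are borrowed. The clopen sets in Section 2 are adapted from those in Section 2 of \cite{medini}, where the idea is credited to Comfort \cite{comfort}. Our columns play the role of the summands in Frol\'{\i}k's method. Ultrafilter limits have been a standard tool for countably compact products since Bernstein \cite{bernstein} and Ginsburg and Saks \cite{ginsburg}. The use of types is also classical: see Frol\'{\i}k \cite{frolik2}, and Vaughan \cite{vaughan}, who deletes a type from $\beta\omega$.

Let $\UU$ be an ultrafilter on $\omega$. A point $x$ is a \emph{$\UU$-limit} of a sequence $(x_m)_{m\in\omega}$ if $\{m:x_m\in O\}\in\UU$ for every neighborhood $O$ of $x$. Such limits are unique in Hausdorff spaces, they are computed coordinatewise in products, and they are cluster points when $\UU$ is free. Given $f:\omega\longrightarrow S$, let $f(\UU)$ be the ultrafilter $\{A\subseteq S:f^{-1}[A]\in\UU\}$. It is free if $\UU$ is free and $f$ is injective.

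Set $D=\omega\times\omega$, and for $i\in\omega$ let $e_i(m)=(i,m)$ enumerate the \emph{column} $D_i=\{i\}\times\omega$. We will work in the cube $K=[0,1]^{\mathcal{P}(D)}$. Identify each ultrafilter on $D$ with its characteristic function, which is a point of $K$, and each $d\in D$ with the principal ultrafilter at $d$. Then, for every $f:\omega\longrightarrow D$,
\begin{equation}\label{limit}
f(\UU)\textrm{ is the $\UU$-limit of $f$ in $K$.}
\end{equation}
Indeed, for each $A\subseteq D$, the points $f(m)$ and $f(\UU)$ agree at coordinate $A$ for all $m$ in whichever of $f^{-1}[A]$ and $\omega\setminus f^{-1}[A]$ belongs to $\UU$. Notice that the face
$$
Q=\{x\in K:x(\{d\})=0\textrm{ for all }d\in D\}
$$
contains the origin $\zero$ and all free ultrafilters on $D$, and that it misses $D$.

Now let $\chi:\omega^\ast\longrightarrow\omega$ be any function, which we think of as a coloring. Define
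$$
Z=\{e_{\chi(\UU)}(\UU):\UU\in\omega^\ast\},\qquad C=Q\setminus Z,\qquad X(\chi)=D\cup C,
$$
where $X(\chi)$ has the subspace topology from $K$. In words, for each $\UU$ we delete the $\UU$-limit of one column, and the color of $\UU$ tells us which one. Since $Z\subseteq Q$, no point of $Z$ belongs to $X(\chi)$.

\begin{proposition}\label{basic}
The space $X(\chi)$ is Tychonoff, the set $\{d\}$ is clopen in $X(\chi)$ for each $d\in D$, and $C$ is a connected set containing $\zero$.
\end{proposition}
\begin{proof}
Subspaces of $K$ are Tychonoff. On $X(\chi)$, the continuous function $x\mapsto x(\{d\})$ equals $1$ at $d$ and $0$ elsewhere. Finally, $z(D)=1$ for all $z\in Z$. So $\zero\in C$, and $tx\in C$ whenever $x\in C$ and $0\leq t<1$. Thus $C$ is a union of segments starting at $\zero$.
\end{proof}

\section{Finite powers}

The following property of the coloring will take care of the finite powers.

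\begin{definition}
A coloring $\chi:\omega^\ast\longrightarrow\omega$ is \emph{invariant} if $\chi(\UU)=\chi(\VV)$ whenever $f(\UU)=g(\VV)$ for some injections $f,g:\omega\longrightarrow D$.
\end{definition}

Let $E$ be the countable set $D\cup\{\zero\}$.

\begin{lemma}\label{cluster}
If $\chi$ is invariant and surjective and $n\in\omega$, then every sequence in $E^n$ has a cluster point in $X(\chi)^n$.
\end{lemma}
\begin{proof}
A term of the sequence has only $n$ coordinates, so one of the columns $D_0,\ldots,D_n$ contains none of them. After passing to a subsequence, the same column $D_k$ works for all terms. After passing to a further subsequence, each of the $n$ coordinate sequences is either constant or an injection into $D\setminus D_k$.

Pick $\UU\in\omega^\ast$ with $\chi(\UU)=k$. It suffices to show that each coordinate sequence $f$ has a $\UU$-limit in $X(\chi)$. This is clear if $f$ is constant. If $f$ is injective, then its $\UU$-limit in $K$ is $f(\UU)\in Q$ by (\ref{limit}), so we only need $f(\UU)\notin Z$. Suppose that $f(\UU)=e_{\chi(\VV)}(\VV)$ for some $\VV\in\omega^\ast$. Invariance gives $\chi(\VV)=k$, hence $D_k\in e_k(\VV)=f(\UU)$. This is impossible because $f^{-1}[D_k]=\varnothing$.
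\end{proof}

\begin{theorem}\label{finite}
If $\chi$ is invariant and surjective, then $X(\chi)^n$ is CLP-compact for all $n\in\omega$.
\end{theorem}
\begin{proof}
Every point of $X(\chi)^n$ lies in a product of $n$ sets, each of which is either $C$ or a singleton from $D$. By Proposition \ref{basic}, such a product is connected and meets $E^n$. Therefore, any family of clopen sets that covers $E^n$ covers $X(\chi)^n$.

Suppose that some clopen cover of $X(\chi)^n$ has no finite subcover. Choose members $V_0,V_1,\ldots$ of it that cover the countable set $E^n$. By the previous paragraph, these sets cover $X(\chi)^n$, and no finite number of them cover $E^n$. So we can pick $x_m\in E^n\setminus(V_0\cup\cdots\cup V_m)$ for each $m\in\omega$. Since $x_m\notin V_\ell$ for $m\geq\ell$, this sequence has no cluster point in any $V_\ell$, contrary to Lemma \ref{cluster}.
\end{proof}

\section{The countable power}

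In this section, nothing is required of the coloring.

\begin{theorem}\label{countable}
For every $\chi:\omega^\ast\longrightarrow\omega$, the space $X(\chi)^\omega$ has a partition into infinitely many non-empty clopen sets.
\end{theorem}
\begin{proof}
The sets
$$
U_m=\{x\in X(\chi)^\omega:x_i=(i,m)\textrm{ for all }i\leq m\},
$$
for $m\in\omega$, are non-empty and pairwise disjoint, and they are clopen by Proposition \ref{basic}. We will show that they form a locally finite family. Their union is then clopen, and its complement completes the partition.

Suppose that $x\in X(\chi)^\omega$ is such that $A_V=\{m:V\cap U_m\neq\varnothing\}$ is infinite for every neighborhood $V$ of $x$. Since $A_{V\cap W}\subseteq A_V\cap A_W$, some $\UU\in\omega^\ast$ contains all the sets $A_V$. Let $k=\chi(\UU)$. Given a neighborhood $O$ of $x_k$, put $V=\{y\in X(\chi)^\omega:y_k\in O\}$. Then $(k,m)\in O$ for all $m\in A_V$ with $m\geq k$, and these $m$ form a set in $\UU$. Hence $x_k$ is the $\UU$-limit of $e_k$. By (\ref{limit}), it follows that $x_k=e_k(\UU)\in Z$, which contradicts $x_k\in X(\chi)$.
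\end{proof}

\section{The coloring}

It remains to supply the hypothesis of Theorem \ref{finite}. This is a matter of counting Rudin--Keisler types.

\begin{proposition}\label{coloring}
There is an invariant surjection $\chi:\omega^\ast\longrightarrow\omega$.
\end{proposition}
\begin{proof}
Call $\UU,\VV\in\omega^\ast$ equivalent if $\VV=h(\UU)$ and $\UU=h'(\VV)$ for some $h,h':\omega\longrightarrow\omega$. This is an equivalence relation. Each class has size at most $|\omega^\omega|=\cccc$, while $|\omega^\ast|=2^\cccc$, so there are infinitely many classes. Let $\chi:\omega^\ast\longrightarrow\omega$ be any surjection that is constant on each class.

Suppose that $f(\UU)=g(\VV)$, where $f,g:\omega\longrightarrow D$ are injective. Applying a left inverse $r:D\longrightarrow\omega$ of $g$ to both sides gives $(r\circ f)(\UU)=\VV$. By symmetry, $\UU$ and $\VV$ are equivalent, so they have the same color.
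\end{proof}

\section{Arbitrary powers}

We can now state the main result. With `Hausdorff' in place of `Tychonoff', it is Theorem 12 in \cite{medini}.

\begin{theorem}\label{main}
There is a Tychonoff space $X$ such that all finite powers of $X$ are CLP-compact, while $X^\omega$ has a partition into infinitely many non-empty clopen sets.
\end{theorem}
\begin{proof}
Take $X=X(\chi)$ with $\chi$ as in Proposition \ref{coloring}, and apply Proposition \ref{basic}, Theorem \ref{finite} and Theorem \ref{countable}.
\end{proof}

\begin{corollary}\label{large}
No infinite power of this space $X$ is CLP-compact. In particular, for each infinite cardinal $\kappa$ there is a family $(X_\xi)_{\xi\in\kappa}$ of Tychonoff spaces whose product is not CLP-compact, although every finite product of its members, with repetitions allowed, is CLP-compact.
\end{corollary}
\begin{proof}
Pulling back the partition of $X^\omega$ along the projection $X^\kappa\longrightarrow X^\omega$ gives a partition of $X^\kappa$ into infinitely many non-empty clopen sets. For the second statement, use the constant family with value $X$.
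\end{proof}

\end{document}
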